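\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmQ}{\mathrm{Q}}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the characterization of $2$-AGL rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chau, Goto, Kumashiro, and Matsuoka characterized the one-dimensional Cohen-Macaulay local rings whose canonical ideals have Sally modules of rank two. A short proof of their theorem is given, assuming nothing beyond canonical duality. The Sally module is realized inside a module of polynomials, and the bound on the reduction number comes from a single multiplication.
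\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}\label{section1}

Cohen-Macaulay local rings can be sorted by how far they are from their canonical modules. Next to the Gorenstein rings come the almost Gorenstein local (AGL) rings. These were defined by V. Barucci and R. Fr\"oberg \cite{BF} for analytically unramified rings of dimension one, by S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP} without the restriction on ramification, and by Goto, R. Takahashi, and N. Taniguchi \cite{GTT} in every dimension. In dimension one the following layer consists of the $2$-AGL rings of T. D. M. Chau, Goto, S. Kumashiro, and Matsuoka \cite{CGKM}. The aim of this paper is to prove their basic characterization of these rings directly from canonical duality.

We first fix the notation. Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring, with arbitrary residue field. Let $I$ be a canonical ideal, that is, a proper ideal isomorphic to the canonical module of $R$, and suppose that a parameter ideal $Q=(a)\subseteq I$ is a reduction of $I$. Inside the total ring of fractions $\rmQ(R)$ put
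$$K=a^{-1}I,\qquad S=R[K],\qquad \fkc=R:S.$$
We write $\ell_R(*)$ for length and $\rme_0(I)$ for the multiplicity of $I$, which is the coefficient of $n$ in the linear polynomial that agrees with $\ell_R(R/I^{n+1})$ for $n\gg0$.

For an indeterminate $t$, consider the Rees algebras $\calT=R[Qt]\subseteq\calR=R[It]$, and put $\fkp=\m\calT$ and $\calB=\calT/\fkp$. The Sally module of W. V. Vasconcelos \cite{V} is the graded $\calT$-module $\calS_Q(I)=I\calR/I\calT$, and its rank is
$$\rank\calS_Q(I)=\ell_{\calT_\fkp}\bigl([\calS_Q(I)]_\fkp\bigr).$$
Rank zero corresponds to Gorenstein rings, and rank one to the remaining AGL rings (\cite[Theorems 3.7, 3.16]{GMP}). This motivates the next notion.

\begin{definition}[{\cite[Definition 1.3]{CGKM}}]\label{def}
The ring $R$ is called \emph{$2$-AGL} when $\calS_Q(I)$ has rank two.
\end{definition}

Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 1.4]{CGKM}}]\label{main}
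Each of the seven conditions below implies all the others.
\begin{enumerate}[{\rm (1)}]
\item $R$ is $2$-AGL.
\item $\calS_Q(I)$ fits into an exact sequence $0\to\calB(-1)\to\calS_Q(I)\to\calB(-1)\to0$ of graded $\calT$-modules.
\item $K^2=K^3$ and $\ell_R(K^2/K)=2$.
\item $I^3=QI^2$ and $\ell_R(I^2/QI)=2$.
\item $R$ is non-Gorenstein and $\ell_R(S/[K:\m])=1$.
\item $\ell_R(S/K)=2$.
\item $\ell_R(R/\fkc)=2$.
\end{enumerate}
If they hold, then $\m\cdot\calS_Q(I)\ne(0)$, no sequence as in $(2)$ splits, and for every $n\ge1$
$$\ell_R(R/I^{n+1})=\rme_0(I)\binom{n+1}{1}-\bigl(\rme_0(I)-\ell_R(R/I)+2\bigr).$$
\end{thm}

The proof in \cite{CGKM} draws on two earlier theories. That of AGL rings (\cite[Theorem 3.16]{GMP}, \cite[Proposition 3.4]{GTT}) serves to show that rank two forces $K^2=K^3$ and $\m\cdot\calS_Q(I)\ne(0)$. That of Sally modules (\cite{GNO1,GNO2}) expresses the rank through Hilbert coefficients. The sequence in (2) is then built from chosen elements of $I^2$.

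The closest later work is that of Kumashiro \cite{Ku}, which contains two other ways to reach $K^2=K^3$. One is the implication from $\m K\subseteq R$ to $\m S=\m$ (\cite[Proposition 3.10]{Ku}; see also \cite[Theorem 3.11]{GMP}). The other is \cite[Lemma 3.11]{Ku}, which gives $K^2=K^3$ whenever $R/\fkc$ is Gorenstein, by identifying $S/K$ with the canonical module of $R/\fkc$ and calculating with a generator. N. Endo \cite{E} has described the Sally module in higher rank and dimension, for a class of rings whose definition includes the bound on the reduction number.

The proof given here uses none of these results. It rests on two observations.

First, after the change of variable $u=at$, the Sally module is the submodule $\bigoplus_{n\ge1}(K^{n+1}/K)u^n$ of the polynomial module $(S/K)[u]$. Its rank is then visibly $\ell_R(S/K)$, and once $S=K^2$ is known, the sequence in (2) is just a composition series of $S/K$ with $u$ adjoined.

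Second, if $\ell_R(S/K)=2$ and $K^2\ne S$, then a count of lengths gives $K^2=K+\m S$. Multiplying this by $K$ yields $K^3=K^2$, a contradiction.

The paper is arranged as follows. Section \ref{section2} recalls canonical duality and makes the first observation precise. Section \ref{section3} carries out the second one and proves Theorem \ref{main}. It ends with an example showing where the canonical property of $I$ is needed.

\section{Preliminaries}\label{section2}

This section translates the terms of Theorem \ref{main} into statements about the powers of $K$.

\begin{setting}\label{setting}
The notation of Section \ref{section1} remains in force. A fractional ideal is a finitely generated $R$-submodule of $\rmQ(R)$ containing a non-zerodivisor, and $X:Y=\{x\in\rmQ(R)\mid xY\subseteq X\}$.

The element $a$ is a non-zerodivisor, $1\in K$, and $I^n=a^nK^n$. Thus $S$ is the union of the chain $R\subseteq K\subseteq K^2\subseteq\cdots$, and $KS=S$. If two consecutive terms of the chain agree, then multiplication by $K$ shows that all later terms agree with them. Hence
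\begin{equation}\label{stable}
I^{n+1}=QI^n\iff K^{n+1}=K^n\iff S=K^n.
\end{equation}
These equalities hold for $n\gg0$, because $Q$ is a reduction of $I$. So $S$ is a fractional ideal, and $S/R$, being killed by a power of $a$, has finite length.
\end{setting}

We quote only the following classical properties of the canonical module.

\begin{fact}[{\cite[Bemerkung 2.5, Satz 5.9]{HK}}]\label{dual}
One has $K:K=R$, and
$$\ell_R(X/Y)=\ell_R\bigl([K:Y]/[K:X]\bigr)$$
for all fractional ideals $Y\subseteq X$. The ring $R$ is Gorenstein if and only if $K\cong R$.
\end{fact}

The consequences we need are standard (\cite[Lemma 3.5, Theorem 3.7, Corollary 3.8]{GMP}). Their proofs are included.

\begin{lemma}\label{basic}
In Setting $\ref{setting}$ we have the following.
\begin{enumerate}[{\rm (1)}]
\item $\ell_R([K:\m]/K)=1$ and $\ell_R(S/K)=\ell_R(R/\fkc)$.
\item $R$ is Gorenstein if and only if $S=K$. If $S\ne K$, then $K:\m\subseteq S$.
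\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Fact \ref{dual} to $\m\subseteq R$ and to $K\subseteq S$, noting that $K:S=K:KS=(K:K):S=\fkc$.

(2) If $S=K$, then $K\subseteq K:K=R$, so $K=R$ and $R$ is Gorenstein. If $R$ is Gorenstein, then $K=Rx$, where $x$ is a unit of $\rmQ(R)$ because $1\in K$. Cancelling $x^n$ in $K^{n+1}=K^n$ gives $K=R$, and so $S=K$. Finally, if $S\ne K$, then $S/K$ has a simple submodule. It lies in $[K:\m]/K$, and therefore equals $[K:\m]/K$ by (1).
\end{proof}

Put $u=at$, so that $\calT=R[u]$ is a polynomial ring over $R$. For an $R$-module $M$ let $M[u]=\bigoplus_{n\ge0}Mu^n$ be the graded $\calT$-module of polynomials with coefficients in $M$. The functor $M\mapsto M[u]$ is exact, and it takes $R/\m$ to $\calB$.

The numerical formulas in the next proposition are known; see \cite[Theorem 2.5]{CGKM}, \cite[Theorem 2.1]{GGHV}, and \cite[Section 2]{GMP}, where the chain of the modules $K^n$ is used to compute the Hilbert function. The point here is to keep track of the $\calT$-module structure as well.

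\begin{prop}\label{sally}
As a graded $\calT$-module,
\begin{equation}\label{model}
\calS_Q(I)\cong\bigoplus_{n\ge1}(K^{n+1}/K)\,u^n\subseteq(S/K)[u].
\end{equation}
Moreover, $\rank\calS_Q(I)=\ell_R(S/K)$, and for every $n\ge0$
\begin{equation}\label{hilb}
\ell_R(R/I^{n+1})=\rme_0(I)(n+1)-\bigl(\rme_0(I)-\ell_R(R/I)+\ell_R(K^{n+1}/K)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Inside $\rmQ(R)[u]$ we have $I\calR=a\bigoplus_{n\ge0}K^{n+1}u^n$ and $I\calT=a\bigoplus_{n\ge0}Ku^n$. Division by $a$ gives \eqref{model}.

The inclusion in \eqref{model} is an equality in all large degrees. Its cokernel is thus killed by a power of $u\notin\fkp$, and vanishes after localization at $\fkp$. A composition series of $S/K$ gives a filtration of $(S/K)[u]$ with $\ell_R(S/K)$ factors, each isomorphic to $\calB$. As $\calB_\fkp$ is the residue field of $\calT_\fkp$, the rank is $\ell_R(S/K)$.

Since $\ell_R(R/Q^{n+1})=(n+1)\ell_R(R/Q)$ and $I^{n+1}/Q^{n+1}\cong K^{n+1}/R$, we have
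$$\ell_R(R/I^{n+1})=(n+1)\ell_R(R/Q)-\ell_R(K/R)-\ell_R(K^{n+1}/K).$$
Taking $n\gg0$ shows $\ell_R(R/Q)=\rme_0(I)$, and taking $n=0$ shows $\ell_R(K/R)=\rme_0(I)-\ell_R(R/I)$. This proves \eqref{hilb}.
\end{proof}

\section{The case of rank two and Proof of Theorem \ref{main}}\label{section3}

We keep Setting \ref{setting}. The heart of the theorem is the following statement.

\begin{prop}\label{key}
If $\ell_R(S/K)=2$, then $\m S\not\subseteq K$ and $S=K^2$.
\end{prop}

\begin{proof}
Since $\ell_R([K:\m]/K)=1$, we have $S\not\subseteq K:\m$, that is, $\m S\not\subseteq K$. Also $K\ne K^2$ by \eqref{stable}. Suppose $K^2\ne S$. Then both $S/K^2$ and $K^2/K$ are simple. The simplicity of the first gives $\m S\subseteq K^2$, and that of the second then gives
$$K^2=K+\m S.$$
Multiplying by $K$ and using $KS=S$, we get $K^3=K^2+\m S=K^2$. Hence $S=K^2$ by \eqref{stable}, a contradiction.
\end{proof}

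The theorem now follows.

\begin{proof}[Proof of Theorem $\ref{main}$]
(1) $\Leftrightarrow$ (6) $\Leftrightarrow$ (7) By Proposition \ref{sally} and Lemma \ref{basic} (1), we have $\rank\calS_Q(I)=\ell_R(S/K)=\ell_R(R/\fkc)$.

(5) $\Leftrightarrow$ (6) By Lemma \ref{basic}, under either condition $R$ is not Gorenstein, $K:\m\subseteq S$, and $\ell_R(S/K)=\ell_R(S/[K:\m])+1$.

(3) $\Leftrightarrow$ (4) $\Leftrightarrow$ (6) By \eqref{stable} and the isomorphism $I^2/QI\cong K^2/K$, each of (3) and (4) says that $S=K^2$ and $\ell_R(S/K)=2$. By Proposition \ref{key}, the second of these equalities implies the first.

(6) $\Rightarrow$ (2) Since $S=K^2$, the isomorphism \eqref{model} reads
$$\calS_Q(I)\cong u\cdot(S/K)[u]\cong(S/K)[u](-1).$$
Apply the exact functor $M\mapsto M[u](-1)$ to a composition series $0\to R/\m\to S/K\to R/\m\to0$.

(2) $\Rightarrow$ (1) Localize the sequence at $\fkp$ and add lengths.

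Assume now that the conditions hold. The component of $\calS_Q(I)$ of degree one is $S/K$, and $\m$ does not kill it, by Proposition \ref{key}. Thus $\m\cdot\calS_Q(I)\ne(0)$. Since $\m$ kills $\calB(-1)\oplus\calB(-1)$, no sequence as in (2) splits. Finally, $K^{n+1}=S$ for $n\ge1$, so \eqref{hilb} is the asserted formula for $\ell_R(R/I^{n+1})$.
\end{proof}

\begin{remark}
The proof works with one fixed pair $(I,Q)$. It also recovers the fact that Definition \ref{def} does not depend on this pair (\cite[Theorem 2.5]{CGKM}). Indeed, $I^n=a^nS$ for $n\gg0$, so that $S=I^n:I^n$, which is Lipman's description of the blow-up \cite{L}. Any other canonical ideal is $\varepsilon I$ for a unit $\varepsilon$ of $\rmQ(R)$, and it yields the same ring. Hence $S$, $\fkc$, and Condition (7) depend only on $R$.
\end{remark}

Proposition \ref{sally} does not use that $I$ is canonical, and Proposition \ref{key} uses it only to get $\m S\not\subseteq K$. Therefore every $\m$-primary ideal $I$ with a principal reduction $Q$ such that $\rank\calS_Q(I)=2$ and $\m S\not\subseteq K$ satisfies $I^3=QI^2$. The last hypothesis cannot be dropped.

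\begin{ex}
Let $V=k[[t]]$ be the power series ring over a field $k$, and let $R=k[[t^4,t^5,t^{11}]]=k+kt^4+kt^5+t^8V$. Take the non-canonical ideal $I=\m$ and $a=t^4$. Then
$$K=k+kt+t^4V,\qquad K^2=k+kt+kt^2+t^4V,\qquad K^3=S=V.$$
Thus $\rank\calS_Q(I)=\ell_R(S/K)=2$, but $\m S=t^4V\subseteq K$ and $I^3\ne QI^2$.
\end{ex}

\end{document}
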